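\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bcls}{\mbox{BCLS}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}

\title{Near-Linear Algorithms on Minimizing the Maximum Sensor Movement for Covering Any Prescribed Length of a Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We are given $n$ mobile sensors with arbitrary sensing ranges on a line, a barrier segment on that line, and a number $K$. The task is to cover a total length of at least $K$ of the barrier while making the longest move as short as possible. Chen, Gu, Li, and Wang solved in $O(n^2\log n)$ time the case in which the whole barrier must be covered. For general $K$, no polynomial time algorithm seems to have been known. We solve the problem for every $K$ in $O(n\log^4 n)$ time, deterministically and for arbitrary real inputs. For a given bound on the movement, we find the largest coverable length in $O(n\log n)$ time, which is optimal even if the sensors are given in sorted order. When the barrier is a simple cycle, we solve the problem for arbitrary ranges and every $K$ in $O(n\log^6 n)$ time.
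\end{abstract}

\section{Introduction}

Mobile sensors that guard a border must first travel to suitable positions, and each of them pays for the trip from its own battery. This motivates minimizing the longest trip. Most algorithms for this objective require the border to be covered completely. They give no guidance when the sensors are too few, when the batteries are too weak, or when covering most of the border is enough. In this paper we remove the requirement for one-dimensional barriers. The resulting problem is more general, and we solve it almost a linear factor faster than the published bound for complete coverage.

\subsection{Problem Definitions, Previous Work, and Our Results}

The barrier is $B=[0,L]$ with $L>0$. Sensor $s_i$, $1\le i\le n$, starts at a point $x_i$ of the line and has a range $r_i>0$. When placed at $x$, it covers $[x-r_i,x+r_i]$. For $\lambda\ge0$, let $\cov(\lambda)$ be the largest total length of $B$ that can be covered if no sensor moves more than $\lambda$. The covered part need not be connected. Clearly $\cov(\lambda)\le K_{\max}=\min\{L,2\sum_i r_i\}$.

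Given $0\le K\le K_{\max}$, the \emph{partial barrier coverage problem on a line segment}, or \emph{partial} \bcls, asks for
\[
\lambda^*=\min\{\lambda\ge 0 : \cov(\lambda)\ge K\}
\]
and for destinations that attain it. Its \emph{decision version} asks whether a given $\lambda$ is \emph{feasible}, that is, whether $\cov(\lambda)\ge K$. We work on the real RAM and make no general position assumption.

The case $K=L$ is the general \bcls\ problem. Czyzowicz et al.~\cite{Cz09} solved it for equal ranges. Chen, Gu, Li, and Wang~\cite{CGLW} solved it for arbitrary ranges in $O(n^2\log n)$ time, and its decision version in $O(n\log n)$ time. We know of no published improvement of their bound. For $K<L$, the known results concern the extreme value $K=2\sum_i r_i$. Czyzowicz et al.~\cite{Cz09} handled it for equal ranges in linear time. Li and Wang~\cite{LWsep} separated overlapping intervals with the least maximum movement in $O(n\log n)$ time; this is the same value of $K$ with the whole line as the barrier.

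Our main result is an $O(n\log^4 n)$ time algorithm for the partial \bcls, for arbitrary ranges and every $K$ (Theorem~\ref{thm:main}). It needs neither $K=L$ nor the hypothesis $2\sum_i r_i\ge L$ of~\cite{CGLW}. We also compute $\cov(\lambda)$ in $O(n\log n)$ time (Theorem~\ref{thm:decision}), which is the time used in~\cite{CGLW} to decide only whether $\cov(\lambda)=L$. Both of our problems require $\Omega(n\log n)$ time even for sorted input (Theorem~\ref{thm:lower}). Finally, Chen et al.\ asked about arbitrary ranges on a simple cycle. We solve that version for every $K$ in $O(n\log^6 n)$ time (Theorem~\ref{thm:cycle}).

\subsection{Related Work}

Several other extensions are intractable for arbitrary ranges. The problem becomes NP-hard if one sensor has a prescribed destination~\cite{Cz09}, if the sensors start in the plane~\cite{Do15}, or if the line carries two barriers~\cite{LWmult}. Minimizing the total movement is NP-hard as well~\cite{Cz10}; see~\cite{GGMR} for further results on that objective. For equal ranges, efficient algorithms are known for the total movement~\cite{AW}, for multiple barriers~\cite{LWmult}, and for cycles~\cite{CGLW,Li26}.

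\subsection{An Overview of Our Approaches}

The greedy algorithm of~\cite{CGLW} always extends a covered prefix of $B$. In our problem it can be profitable to leave a hole on purpose, so that a short sensor is not hidden under a long one. We must therefore choose both the order of the sensors and the holes.

We first prove a recurrence that adds the sensors one at a time. It rests on an exchange argument in the spirit of those in~\cite{CGLW,LWsep}. We then turn the recurrence into the problem of giving nondecreasing labels to $O(n)$ weighted intervals, which one sweep solves.

For the optimization version we use parametric search~\cite{Me83,Co87}. The sweep is too sequential for this purpose, so we replace it by min-plus products of Monge matrices. These matrices have quadratically many entries, but we prove that they have descriptions of size $O(n\log n)$. The proof combines a sparse grid in the style of Clarkson, Kapoor, and Vaidya~\cite{CKV} with the monotonicity that underlies multiple-source shortest paths~\cite{Sc98,Kl05}. The products follow the scheme of Tiskin~\cite{Ti15}, as extended by Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK} to the sparse descriptions of Russo~\cite{Ru12}.

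Section~\ref{sec:line} treats the line segment, Section~\ref{sec:cycle} treats the cycle, and Section~\ref{sec:end} concludes.

\section{The Partial \bcls}\label{sec:line}

We solve the decision version in Section~\ref{sec:dec} and the optimization version in Section~\ref{sec:opt}. The lower bound is in Section~\ref{sec:lb}. Throughout, $x^+=\max\{x,0\}$.

\subsection{The Decision Version}\label{sec:dec}

\subsubsection{Preliminaries}

Let $a_i=x_i-r_i$, $b_i=x_i+r_i$, and $\ell_i=2r_i$. We index the sensors so that $b_1\le\cdots\le b_n$. Write $S_q=\{s_1,\dots,s_q\}$ and $\ell[i,j]=\sum_{k=i}^j\ell_k$.

\begin{observation}\label{obs:cov}
The function $\cov$ is nondecreasing and continuous, and it equals $K_{\max}$ at $L+\max_i|a_i|$.
\end{observation}
\begin{proof}
Monotonicity is clear. Shortening every move by at most $\epsilon$ loses at most $n\epsilon$ of coverage. For the last claim, lay the sensors end to end from $0$ until $B$ is covered or no sensor remains.
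\end{proof}

Fix $\lambda$ and let $D=2\lambda$. As in~\cite{CGLW,LWsep}, we make all moves one-directional. We translate the barrier and all destinations to the right by $\lambda$, so the barrier becomes $[u,v]=[\lambda,L+\lambda]$. A \emph{configuration} gives each sensor $s_i$ an interval $[p_i,p_i+\ell_i]$ with $a_i\le p_i\le a_i+D$. Thus $s_i$ can cover any interval of length at most $\ell_i$ inside its \emph{window} $[a_i,b_i+D]$.

Let $\gap_q(x)$ be the least length of $[u,x]$ left uncovered by a configuration of $S_q$, with $\gap_q(x)=0$ for $x\le u$. Then $\gap_0(x)=(x-u)^+$ and $\cov(\lambda)=L-\gap_n(v)$. Our computation of $\gap_n(v)$ works for any $u<v$ and $D\ge 0$.

For $x\ge a_i$, to \emph{attach $s_i$ at $x$} means to set $p_i=\min\{x,a_i+D\}$. The sensor then covers $(x,f_i(x)]$, where
\[
f_i(x)=\max\{x,\ \min\{x+\ell_i,\ b_i+D\}\}.
\]
To attach a sequence of sensors at $x$, we attach the first at $x$ and each later one at the point reached so far. For a set $Z$ of indices, $f_Z(x)$ denotes the point reached when its sensors are attached in index order.

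\begin{observation}\label{obs:attach}
If $e\ge a_j$ for all $j\in Z$, then in any configuration the sensors of $Z$ cover at most $f_Z(e)-e$ of $[e,\infty)$.
\end{observation}
\begin{proof}
Use induction on $|Z|$; the empty set is trivial. Let $k=\max Z$ and $x=f_{Z\setminus\{k\}}(e)\ge e$. The covered length is at most $x+\ell_k-e$. It is also at most $(b_k+D-e)^+$, since no window of $Z$ extends past $b_k+D$. The smaller bound is at most $f_k(x)-e$.
\end{proof}

\subsubsection{The Algorithm Description}

The algorithm has three stages.

\paragraph{Stage 1: one curve for each sensor.}
Fix $q$. For $k\le q$, define
\[
m_k=\ell[k,q],\qquad A_k=\min_{k\le j<q}a_j,\qquad c_k=\min_{k\le j<q}\bigl(b_j+\ell[j+1,q-1]\bigr),
\]
where $A_q=c_q=\infty$. We call $k$ a \emph{cut} of $q$ if $A_k>\max\{a_q,b_{k-1}\}$, with $b_0=-\infty$. In particular, $q$ is a cut. Put $h_q=b_q+D$, and $h_k=\min\{A_k+m_k,\ c_k+D\}$ for every cut $k<q$. Define
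\[
F_q(y)=\begin{cases}
y & \text{if } y<a_q,\\
\max\bigl\{y,\ \max_{\text{cuts }k}\min\{y+m_k,h_k\}\bigr\} & \text{if } y\ge a_q.
\end{cases}
\]
Intuitively, if $S_{q-1}$ has dealt with the barrier up to $y$, then $S_q$ can deal with it up to $F_q(y)$ without leaving more uncovered.

The function $F_q$ is nondecreasing, has slopes $0$ and $1$, and is continuous except at $a_q$. Let $\Gamma_q$ be the graph of $\min\{F_q,v\}$ over $[u,v]$, completed by vertical segments at $u$ and $a_q$ where needed to form a monotone curve from $(u,u)$ to $(v,v)$.

\paragraph{Stage 2: combining the curves.}
A \emph{strand} is a pair $(w,I)$, where $w>0$ is its \emph{width} and $I$ is an interval of integers. A list of strands describes a motion of counters $z_0,z_1,\dots$. All counters start at $u$, and each strand in turn raises the counters with index in $I$ at unit speed for $w$ units of time. A list with all $I\subseteq[i,j]$ is a \emph{track} for $[i,j]$ if $(z_{q-1},z_q)$ traces $\Gamma_q$, possibly with pauses, for every $i<q\le j$.

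A track for $[q-1,q]$ has one strand for each edge of $\Gamma_q$. The interval $I$ is $\{q-1\}$, $\{q\}$, or $\{q-1,q\}$ for a horizontal, vertical, or diagonal edge, respectively.

Tracks for $[i,k]$ and $[k,j]$ are merged as follows. If the first remaining strand of either list does not contain $k$, we move it to the output. Otherwise the two first strands $(w,I)$ and $(w',I')$ both contain $k$. We then output $(\min\{w,w'\},I\cup I')$, subtract this width from both, and delete any strand whose width becomes zero. In each list the strands containing $k$ have total width $v-u$, so both lists are used up. Each of the two motions is preserved up to pauses, so the output is a track for $[i,j]$.

Balanced merging gives a track $(w_1,I_1),\dots,(w_N,I_N)$ for $[0,n]$.

\paragraph{Stage 3: labeling the strands.}
A \emph{labeling} is a sequence of integers $0\le\tau_1\le\cdots\le\tau_N\le n$. Its \emph{cost} is the sum of $w_\sigma$ over all $\sigma$ with $\tau_\sigma\in I_\sigma$. We compute the minimum cost and report it as $\gap_n(v)$.

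\subsubsection{The Correctness of the Algorithm}

We first show that the advance from $y$ to $F_q(y)$ can be realized. If $F_q(y)=y$, then \emph{step $(q,y)$} does nothing. Otherwise it takes the smallest cut $k$ that attains $F_q(y)$ and attaches $s_q,s_k,s_{k+1},\dots,s_{q-1}$, in this order, at $\bar y=\min\{y,A_k\}$.

\begin{lemma}\label{lem:step}
If $S_{q-1}$ leaves at most $g$ of $[u,y]$ uncovered, then after step $(q,y)$ the set $S_q$ leaves at most $g$ of $[u,F_q(y)]$ uncovered.
\end{lemma}
\begin{proof}
Assume $F_q(y)>y$. The attachments are legal because $\bar y\ge a_q$ and $f_q(\bar y)\ge b_q$. The sensors $s_k,\dots,s_{q-1}$ covered nothing to the left of $A_k\ge\bar y$, so no coverage is lost to the left of $\bar y\le y$. Since $f_j(x)\ge\min\{x+\ell_j,b_j+D\}$, the attached sensors cover everything from $\bar y$ to
\[
\min\{\bar y+m_k,\ b_q+D+\ell[k,q-1],\ c_k+D\}.
\]
This equals $\min\{y+m_k,h_k\}=F_q(y)$. Here we use $c_k\le b_{q-1}\le b_q$ when $k<q$.
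\end{proof}

For the converse we need an observation on cuts and an exchange lemma.

\begin{observation}\label{obs:cut}
If $k<q$ is a cut and $j$ is the largest index attaining $c_k$, then $j+1$ is a cut.
\end{observation}
\begin{proof}
We have $A_{j+1}\ge A_k>a_q$. If $j+1$ is not a cut, then $a_{j'}\le b_j$ for some $j<j'<q$. Hence $b_{j'}\le b_j+\ell_{j'}$, and $j'$ also attains $c_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose $\gap_q(x)<\gap_{q-1}(x)$. Among the configurations of $S_q$ that attain $\gap_q(x)$, take one in which $p=p_q$ is largest, and let $e=p+\ell_q$. Then $p<x$ and $e>u$. Further, if $p<a_q+D$, then every $j<q$ satisfies $p_j+\ell_j\le p$ or $a_j>p$.
\end{lemma}
\begin{proof}
The configuration exists by compactness. The hypothesis forces $s_q$ to cover a positive length of $[u,x]$, so $p<x$ and $e>u$. Assume $p<a_q+D$. Then:
\begin{quote}
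$(*)$ In an optimal configuration with $p_q=p$, no other sensor covers an interval $[p,p+\epsilon]$ with $\epsilon>0$.
\end{quote}
Indeed, $s_q$ could otherwise move slightly to the right without uncovering any point. Hence each $j<q$ either satisfies $p_j+\ell_j\le p$ or belongs to $Z=\{j<q:p_j>p\}$.

The sensors of $Z\cup\{q\}$ cover nothing to the left of $p$, and the other sensors cover nothing to its right. By Observation~\ref{obs:attach} and $e>u$, any placement of $Z\cup\{q\}$ that covers $[p,f_Z(e)]$ therefore gives an optimal configuration. One such placement keeps $s_q$ and attaches $Z$ at $e$ in index order. We now modify that placement.

Suppose some $j\in Z$ has $a_j\le p$, and take the smallest such $j$. Let $Y=\{k\in Z:k<j\}$ and $e'=f_{Y\cup\{j\}}(e)$. Then
\[
e\le e'\le b_q+D\qquad\text{and}\qquad e'\le e+\ell_j+\textstyle\sum_{k\in Y}\ell_k.
\]
The sensors of $Z$ after $j$ cover $(e',f_Z(e)]$. We cover $[p,e']$ anew with $Y\cup\{j,q\}$.

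Put the left end of $s_j$ at $p$. This is allowed because $p$ lies between $a_j$ and the original $p_j$. Put the left end of $s_q$ at $e'-\ell_q\in[p,a_q+D]$. What remains, if anything, is the interval $[p+\ell_j,e'-\ell_q]$, of length at most $\sum_{k\in Y}\ell_k$. It lies in the window of every $k\in Y$, since
\[
a_k<b_k\le b_j\le p+\ell_j\qquad\text{and}\qquad e'-\ell_q\le a_q+D\le p+D<a_k+D.
\]
So the sensors of $Y$ can cover it, and the new configuration is optimal. The choice of $p$ gives $e'-\ell_q=p$. But $s_j$ now covers $[p,p+\ell_j]$, contradicting $(*)$.
\end{proof}

\begin{lemma}\label{lem:rec}
For all $q\ge1$ and $x$, we have $\gap_q(x)=\min_{y}\{\gap_{q-1}(y)+(x-F_q(y))^+\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, every $y$ gives an upper bound on $\gap_q(x)$. We find a $y$ for which the bound is tight. If $\gap_q(x)=\gap_{q-1}(x)$, take $y=x$.

Otherwise take the configuration of Lemma~\ref{lem:exchange} and $y=p$. At least $\gap_{q-1}(p)$ of $[u,x]$ is uncovered to the left of $p$. Since $e>u$, it suffices to show that at most $F_q(p)-e$ of $[e,\infty)$ is covered. The cut $q$ shows that $F_q(p)\ge e$. If $p=a_q+D$, no window extends past $e$, and we are done.

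Let $p<a_q+D$. By Lemma~\ref{lem:exchange}, each $j<q$ has $b_j\le p_j+\ell_j\le p$ or $b_j>a_j>p$. So the indices of the second kind are $i,\dots,q-1$ for some $i\le q$, and $i$ is a cut with $A_i>p$. Let $k\ge i$ be the largest cut such that $b_j+D\le e$ for all $i\le j<k$. Only $s_k,\dots,s_{q-1}$ cover anything beyond $e$, so we may assume $k<q$. They cover at most
\[
\ell[k,q-1]=p+m_k-e\le A_k+m_k-e.
\]
Next, let $j$ be the largest index attaining $c_k$. As $j+1$ is a cut, the choice of $k$ implies $b_j+D>e$. Beyond $e$, the sensors $s_k,\dots,s_j$ cover at most $b_j+D-e$ and the others at most $\ell[j+1,q-1]$. The sum is $c_k+D-e$. Altogether the covered length is at most $\min\{p+m_k,h_k\}-e\le F_q(p)-e$.
\end{proof}

\begin{lemma}\label{lem:label}
The minimum cost of a labeling is $\gap_n(v)$.
\end{lemma}
\begin{proof}
Unrolling Lemma~\ref{lem:rec} shows that $\gap_n(v)$ is the minimum of
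\begin{equation}\label{eq:chain}
\sum_{q=0}^{n}(y_{q+1}-y'_q)^+
\end{equation}
over real $y_1,\dots,y_n$, where $y'_0=u$, $y_{n+1}=v$, and $y'_q=F_q(y_q)$ for $q\ge1$.

The minimum is unchanged if $(y_q,y'_q)$ ranges over $\Gamma_q$ instead. In one direction, replacing each coordinate by the nearest point of $[u,v]$ maps the graph of $F_q$ into $\Gamma_q$ and increases no term. In the other direction, every $(y,y')\in\Gamma_q$ has $y'\le F_q(y)$.

The points of $\Gamma_q$ are the pairs $(z_{q-1}(t_q),z_q(t_q))$, where $t_q$ is a time of the motion. Let $t_0$ and $t_{n+1}$ be its first and last times. Then (\ref{eq:chain}) becomes $\sum_q(z_q(t_{q+1})-z_q(t_q))^+$. Replacing each $t_q$ by $\max\{t_0,\dots,t_q\}$ increases no term, so we may assume $t_0\le\cdots\le t_{n+1}$.

Give the label $q$ to all instants in $[t_q,t_{q+1})$. The sum is then the total time during which the current label belongs to the interval of the current strand. Every labeling of the strands arises in this way. Conversely, if several labels occur during one strand, we can use the cheapest of them for the whole strand, and the labels stay nondecreasing.
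\end{proof}

\subsubsection{The Algorithm Implementation}

\paragraph{The curves and the track.}
Each connected component of $\bigcup_{j<q}[a_j,b_j]$ consists of sensors with consecutive indices. An index $k<q$ is a cut of $q$ exactly when it is the first index of a component whose left end exceeds $a_q$. That left end is $A_k$. All these components are absorbed when $[a_q,b_q]$ is added. We keep the components on a stack, with one push per sensor, so there are at most $2n$ cuts in total. By Observation~\ref{obs:cut}, $c_k$ is the minimum of $b_{k'-1}+\ell[k',q-1]$ over the cuts $k'>k$. With prefix sums, all cuts and their values $m_k,A_k,c_k$ are found in $O(n)$ time after sorting. None of them depends on $\lambda$.

To build $\Gamma_q$, discard each cut $k$ with $h_k\le h_{k'}$ for a cut $k'<k$. Along the remaining cuts, $m_k$ decreases and $h_k$ increases. The second expression in the definition of $F_q$ follows the line $y+m_k$ up to height $h_k$, runs horizontally to the line of the next cut, and so on, ending on the line $y$. We use this chain for $y\ge a_q$, use the line $y$ before $a_q$, and clip to $[u,v]^2$. The curves thus have $O(n)$ edges in total and take $O(n)$ time to build.

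In a merge, each output strand deletes at least one input strand. Hence $N=O(n)$, and Stage~2 takes $O(n\log n)$ time.

\paragraph{The labeling.}
Let $\phi_\sigma(j)$ be the least cost of labeling the first $\sigma$ strands with labels at most $j$. It is nonincreasing in $j$. If $I_\sigma=[\alpha,\beta]$, then $\phi_\sigma=\phi_{\sigma-1}$ outside $I_\sigma$, and
\[
\phi_\sigma(j)=\min\{\phi_{\sigma-1}(j)+w_\sigma,\ \phi_{\sigma-1}(\alpha-1)\}\qquad(j\in I_\sigma),
\]
where the second term is absent if $\alpha=0$.

We store $\phi(0)$, and we keep the positive \emph{drops} $\phi(j-1)-\phi(j)$ in a search tree keyed by $j$. To process a strand, we first add $w_\sigma$ to the drop at $\beta+1$ if $\beta<n$. If $\alpha=0$, we then add $w_\sigma$ to $\phi(0)$. If $\alpha>0$, we instead remove a total of $w_\sigma$, or as much as exists, from the drops at positions $\ge\alpha$, from left to right. Each strand creates at most one drop, and all but one of the drops it reduces are deleted. The total time is $O(n\log n)$.

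After each strand we record the first position $\gamma_\sigma\ge\alpha$ with a positive drop, or $\infty$ if there is none. An optimal labeling is read backwards from $\tau_{N+1}=n$. We take $\tau_\sigma=\alpha-1$ if $0<\alpha\le\tau_{\sigma+1}<\gamma_\sigma$, and $\tau_\sigma=\tau_{\sigma+1}$ otherwise.

\paragraph{The destinations.}
By the proof of Lemma~\ref{lem:label}, the values
\[
y_q=u+\sum\{w_\sigma:\tau_\sigma<q,\ q-1\in I_\sigma\}
\]
minimize (\ref{eq:chain}). Each strand contributes to an interval of indices $q$, so prefix sums give all $y_q$ in $O(n)$ time. By Lemma~\ref{lem:step}, steps $(1,y_1),\dots,(n,y_n)$ produce an optimal configuration.

The index ranges $[k,q]$ moved by these steps are nested or disjoint. Indeed, if $k'<k\le q'<q$ and $k'$ is a cut of $q'$, then $a_{q'}<a_{k-1}<b_{k-1}$, so $k$ is not a cut of $q$. A step overwrites all steps nested in it. We therefore execute only those with maximal ranges, in $O(n)$ time.

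\begin{theorem}\label{thm:decision}
For any $\lambda$, the value $\cov(\lambda)$ and destinations attaining it can be computed in $O(n\log n)$ time.
\end{theorem}

\subsection{The Optimization Version}\label{sec:opt}

A \emph{test} decides whether a given value is feasible. We first test $0$, and assume from now on that it is infeasible. We maintain an open interval $\Lambda=(\lambda_1,\lambda_2)$ with $\lambda_1$ infeasible and $\lambda_2$ feasible, initialized by Observation~\ref{obs:cov}. Every number is stored as a linear function of $\lambda$ that is correct throughout $\Lambda$. We shrink $\Lambda$ until $\cov$ itself is such a function.

\subsubsection{Fixing the Track}

A matrix of linear functions is a \emph{staircase matrix} if, for each $\lambda\in\Lambda$, the set of positions of its nonpositive entries is closed under decreasing either index. To \emph{resolve} it is to shrink $\Lambda$ so that this set no longer depends on $\lambda$, and to find its boundary. The next lemma combines the quartering of Frederickson and Johnson~\cite{FJ84} with the weights of Cole~\cite{Co87}.

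\begin{lemma}\label{lem:stair}
Consider staircase matrices with $X=n^{O(1)}$ rows and columns in total, whose entries can be evaluated in $O(\log n)$ time each. All of them can be resolved with $O(\log n)$ tests and $O(X\log n)$ additional time.
\end{lemma}
\begin{proof}
Pad each matrix to a square whose side is a power of two, by repeating its last row and column. To process a square, we ask whether its top left entry is nonpositive, and then whether its bottom right entry is. Equal answers settle the whole square. Otherwise we process its four quadrants. Among the squares of one size in one matrix, at most one per diagonal is split. So there are $O(X)$ questions. They form a forest of depth $O(\log n)$ in which a node has at most four children.

A question is answered as soon as its function has constant sign on $\Lambda$. Give each pending question of depth $d$ the weight $8^{-d}$. We repeatedly find the weighted median of the roots of the pending questions, in $O(X)$ time, and test it. This answers questions holding at least half of the weight. Each is replaced by questions of at most half its weight in total. The total weight therefore falls to at most $3/4$ of its value. It starts at no more than $X$, and every question has weight at least $n^{-O(1)}$. Hence $O(\log n)$ tests suffice.
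\end{proof}

\begin{lemma}\label{lem:fix}
With $O(\log^2n)$ tests and $O(n\log^2n)$ additional time, we can shrink $\Lambda$ and compute a track valid on all of $\Lambda$, with fixed intervals $I_\sigma$ and linear widths $w_\sigma$.
\end{lemma}
\begin{proof}
The differences between the elements of two sorted lists form a staircase matrix when the second list is reversed. Resolving it merges the lists. It also settles ties, since a linear function that is nonpositive on $\Lambda$ is either identically zero or negative on $\Lambda$. So merge sort, with one use of Lemma~\ref{lem:stair} per level, sorts $O(n)$ linear functions within the stated bounds.

Stage~1 needs two sortings. The first sorts all numbers $A_k+m_k$, $c_k+D$, and $b_q+D$, and so determines the chains. The second sorts the coordinates of their corners together with $u$, $v$, and all $a_q$, $a_q+m_k$, and $u+m_k$, and so determines the clipping.

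In Stage~2, the merge of tracks for $[i,k]$ and $[k,j]$ is determined by merging two sorted lists, namely the values of $z_k$ at the ends of the strands. We use Lemma~\ref{lem:stair} once for each level.
\end{proof}

\subsubsection{The Cost Matrices}

It remains to find a labeling that is optimal throughout $\Lambda$, after further shrinking. In this subsection $\lambda$ is fixed.

A \emph{block} is a sequence of consecutive strands. For a block $Z$ and $i\le j$, let $M_Z(i,j)$ be the least cost of giving its strands nondecreasing labels in $[i,j]$. Using a single label shows that $0\le M_Z(i,j)\le v-u$. If $Z$ is $Z_1$ followed by $Z_2$, then
\begin{equation}\label{eq:prod}
M_Z(i,j)=\min_{i\le k\le j}\{M_{Z_1}(i,k)+M_{Z_2}(k,j)\}.
\end{equation}
We want the entry $(0,n)$ for the whole track.

The \emph{density} of a matrix $P$ at the \emph{cell} $(i,j)$ is
\[
P(i,j+1)+P(i+1,j)-P(i,j)-P(i+1,j+1).
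\]
The matrix is \emph{Monge} if no density is negative. The cells of nonzero density form its \emph{core}, and $\delta(P)$ is their number. For the triangular matrix $M_Z$, only cells with $i<j$ are considered.

\begin{lemma}\label{lem:core}
If $Z$ has $m$ strands, then $M_Z$ is Monge and $\delta(M_Z)=O(m\log(2m))$.
\end{lemma}
\begin{proof}
Number the strands of $Z$ from $1$ to $m$. By adding strands that contain no label, we may assume that $m$ is a power of two. Let $d_i(h,j)$ be the least cost of giving the first $h$ strands nondecreasing labels in $[i,j]$. For $i<j$, put $\Delta_i(h,j)=d_{i+1}(h,j)-d_i(h,j)$. We claim that
\begin{equation}\label{eq:uncross}
\Delta_i(h_1,j_1)\le\Delta_i(h_2,j_2)\qquad\text{if } h_1\le h_2 \text{ and } i<j_2\le j_1 .
\end{equation}
Take optimal labelings for $d_i(h_1,j_1)$ and $d_{i+1}(h_2,j_2)$. On each of the first $h_1$ strands, give the larger label to the former and the smaller to the latter. The total cost is unchanged, and the results are admissible for $d_{i+1}(h_1,j_1)$ and $d_i(h_2,j_2)$. This proves (\ref{eq:uncross}). The density of $M_Z$ at $(i,j)$ is $\Delta_i(m,j)-\Delta_i(m,j+1)$, so $M_Z$ is Monge.

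\smallskip\noindent\emph{Normalizing the labels.}
View a label as the set of strands of $Z$ that contain it. Merging equal consecutive labels does not change the size of the core. Between consecutive labels $U\ne U'$, insert labels that first add the strands of $U'\setminus U$ one at a time and then remove those of $U\setminus U'$ one at a time. The labels of the first part contain $U$ and those of the second contain $U'$. They can be replaced by $U$ and $U'$ at no extra cost, so the old matrix is a principal submatrix of the new one. Each old density is a sum of new densities, and these sums use disjoint sets of cells. Hence the core does not shrink.

We may thus assume that the labels are $0,\dots,\nu$ with $\nu\le2m$, and that labels $j$ and $j+1$ differ in exactly one strand $\sigma(j)$. Set $\sigma(\nu)=1$.

\smallskip\noindent\emph{A recurrence on few nodes.}
A \emph{dyadic range} is a range $(a2^k,(a+1)2^k]\subseteq(0,m]$ with integers $a,k\ge0$. Call $(h,j)$ a \emph{node} if $h$ is one of the two ends of a dyadic range containing $\sigma(j)$. There are $O(m\log(2m))$ nodes, and every $(m,j)$ is one.

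Consider a node $(h,j)$ with $h>0$, and let $(h',h]$ be the largest dyadic range ending at $h$. Then $(h',j)$ is a node. Indeed, $\sigma(j)$ lies in $(h',h]$ if $\sigma(j)\le h$, and in the dyadic range $(h',2h-h']$ otherwise. Let $j'<j$ be the largest label with $\sigma(j')\in(h',h]$, and write $\sigma=\sigma(j')$. Then $(\sigma-1,j')$ and $(h,j')$ are nodes too. Let $C(g)$ be the cost of giving label $j$ to the strands $g+1,\dots,h$. For $i\le j$,
\begin{equation}\label{eq:three}
d_i(h,j)=\min\{\,d_i(h',j)+C(h'),\ \ d_i(\sigma-1,j')+C(\sigma-1),\ \ d_i(h,j')\,\},
\end{equation}
where the last two terms are omitted if $j'$ does not exist or $j'<i$.

Each term is the cost of an admissible labeling. For the converse, note that on the strands of $(h',h]$ the labels $j'+1,\dots,j$ all agree, and $j'$ differs from them only on $\sigma$. Take an optimal labeling. If $j'$ does not exist or all strands of $(h',h]$ have labels above $j'$, its cost is at least the first term. Otherwise the first $h'$ strands have labels at most $j'$. Lowering to $j'$ the larger labels of strands other than $\sigma$ then changes no cost. If $\sigma$ has a label above $j'$, we do this for the strands before $\sigma$ and see that the cost is at least the second term. If not, we do it for all strands and see that the cost is at least the third. This proves (\ref{eq:three}).

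\smallskip\noindent\emph{Counting.}
The \emph{choice} of a node at $i$ is the first term that attains the minimum in (\ref{eq:three}). By (\ref{eq:uncross}), when $i$ increases by one, an earlier term grows by no more than a later term. Once $i>j'$, only the first term is left. So the choice only moves toward the first term, and it changes at most twice.

Let $n_i$ be the number of nodes whose choice changes between $i$ and $i+1$. At any other node with $h>0$ and $j>i$, the value of $\Delta_i$ equals its value at the node of the chosen term. That node also has a label above $i$, and it has a smaller sum of coordinates. Since $\Delta_i(0,j)=0$, the function $\Delta_i$ takes at most $n_i+1$ values on the nodes. As $\Delta_i(m,j)$ is monotone in $j$, row $i$ has at most $n_i$ core cells. Finally, $\sum_i n_i$ is at most twice the number of nodes.
\end{proof}

The \emph{product} $R=P\otimes Q$ is defined by $R(i,j)=\min_k\{P(i,k)+Q(k,j)\}$. Let $k(i,j)$ be the smallest minimizer. If $P$ and $Q$ are Monge, then $k(i,j)$ is nondecreasing in both arguments: an index that strictly beats a smaller index still does so when $i$ or $j$ grows. The following bound is from~\cite{GGK}; we include a proof for completeness.

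\begin{lemma}[Gawrychowski et al.~\cite{GGK}]\label{lem:ggk}
If $P$ and $Q$ are Monge, then $\delta(P\otimes Q)\le2(\delta(P)+\delta(Q))$.
\end{lemma}
\begin{proof}
For a cell $(i,j)$ of $R$, write $k_{ab}=k(i+a,j+b)$ for $a,b\in\{0,1\}$. A core cell $(i,\kappa)$ of $P$ \emph{marks} $(i,j)$ if $\kappa\in[k_{00},k_{01})\cup[k_{10},k_{11})$. A core cell $(\kappa,j)$ of $Q$ marks it if $\kappa\in[k_{00},k_{10})\cup[k_{01},k_{11})$. By monotonicity, each core cell marks at most two cells.

Suppose $(i,j)$ is unmarked. If $k_{10}\le k_{01}$, the first union is $[k_{00},k_{11})$. Then $P(i+1,k)-P(i,k)$ is constant on $[k_{00},k_{11}]$, which contains all four minimizers. Both $R(i+1,j)-R(i,j)$ and $R(i+1,j+1)-R(i,j+1)$ equal that constant, so the density is zero. If $k_{10}>k_{01}$, the same argument applies to $Q$.
\end{proof}

\subsubsection{Computing the Cost Matrices}

The \emph{condensed form} of a matrix consists of its first row, its first column, and its core cells with their densities. Any entry is determined by three entries of the first row and column and the total density above and to the left of it. For a form of size $X=n^{O(1)}$, a persistent search tree built in $O(X\log n)$ time therefore returns any entry in $O(\log n)$ time.

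When the entries are linear functions of $\lambda$, we store the cells whose density is not identically zero. They form the core for all but finitely many $\lambda\in\Lambda$, so Lemmas~\ref{lem:core} and~\ref{lem:ggk} bound their number.

\begin{lemma}\label{lem:mult}
Consider pairs of matrices that are Monge for every $\lambda\in\Lambda$, given in condensed forms of total size $X=n^{O(1)}$. With $O(\log^2n)$ tests and $O(X\log^2n)$ additional time, we can shrink $\Lambda$ and compute the condensed forms of all their products.
\end{lemma}
\begin{proof}
For a pair $P,Q$, we recursively halve the range $J$ of the middle index. Let $P_J$ and $Q_J$ be the corresponding submatrices, and let $X_J=|J|+\delta(P_J)+\delta(Q_J)$. The values $X_J$ at one depth, over all pairs, sum to $O(X)$.

Two consecutive rows of $P_J$ with no core cell between them differ by the same amount in every column, and so do the corresponding rows of the product. We keep one row from each maximal run of such rows, and treat the columns of $Q_J$ likewise. At most $X_J$ rows and $X_J$ columns remain. The deleted ones are restored afterwards by extending the first row and column and renumbering the core cells. This work is charged to the caller.

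If $|J|=1$, one entry remains and the product is immediate. Otherwise we form the two subproblems and obtain their products $R_1$ and $R_2$. By Lemma~\ref{lem:ggk}, both have size $O(X_J)$. We need their entrywise minimum. An entry of $R_1-R_2$ is nonpositive exactly when $k(i,j)$ lies in the first half of $J$. Thus $R_1-R_2$ is a staircase matrix, and we resolve it.

A cell whose four entries lie on one side of the staircase inherits its density from $R_1$ or $R_2$. There is at most one other cell on each diagonal. We evaluate these cells, and the first row and column, directly.

Apart from resolving, a subproblem takes $O(X_J\log n)$ time. We resolve all staircase matrices of one depth together by Lemma~\ref{lem:stair}, starting from the deepest. There are $O(\log n)$ depths.
\end{proof}

We now apply (\ref{eq:prod}) along a balanced binary tree over the strands. For a block $Z$, let $E_Z$ consist of $0$ and all labels $j\ge1$ such that some strand of $Z$ contains exactly one of $j-1$ and $j$. Then $|E_Z|\le2|Z|+1$. The value $M_Z(i,j)$ is unchanged when $i$ and $j$ are rounded down to $E_Z$. For each tree node $Z$, we store the condensed form of a square matrix on $E_Z$ whose entries on and above the diagonal are those of $M_Z$. A leaf takes constant time, since its entries are $0$ or its width.

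Let $Z$ have children $Z_1$ and $Z_2$, and number the elements of $E_Z=E_{Z_1}\cup E_{Z_2}$ consecutively. For $M=M_{Z_1}$ and for $M=M_{Z_2}$, define a square matrix on $E_Z$ by
\[
\widehat M(i,j)=\begin{cases}M(i,j)&\text{if } i\le j,\\ M(i,i)+2(v-u)(i-j)&\text{if } i>j.\end{cases}
\]
Its cells with $i>j$ have density zero. The cell $(i,i)$ has density $M(i,i+1)-M(i,i)+2(v-u)>0$. Its remaining core cells are those of $M$, renumbered. By Lemma~\ref{lem:core}, $\widehat M$ is Monge and has a condensed form of size $O(|Z|\log n)$. We obtain this form from that of the child with $O(|Z|)$ entry evaluations.

The entries below the diagonal exceed $v-u$, so they play no part in an entry $(i,j)$ of the product with $i\le j$. By (\ref{eq:prod}), we may store $\widehat M_{Z_1}\otimes\widehat M_{Z_2}$ for $Z$.

One level of the tree is thus one use of Lemma~\ref{lem:mult} with $X=O(n\log n)$. Together with Lemma~\ref{lem:fix}, all levels take $O(\log^3n)$ tests and $O(n\log^4n)$ additional time. At the root, Lemma~\ref{lem:label} gives $\cov$ as a linear function on $\Lambda$, and by continuity on $[\lambda_1,\lambda_2]$. Since $\cov(\lambda_1)<K\le\cov(\lambda_2)$, solving one linear equation yields $\lambda^*$. Theorem~\ref{thm:decision} performs each test, and finds the final destinations, in $O(n\log n)$ time.

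\begin{theorem}\label{thm:main}
For arbitrary ranges and every $K$ with $0\le K\le\min\{L,2\sum_i r_i\}$, the partial \bcls\ can be solved deterministically in $O(n\log^4n)$ time.
\end{theorem}

The largest possible coverage does not need the cost matrices.

\begin{corollary}
For $K=K_{\max}$, and in particular for complete coverage, $O(n\log^3n)$ time suffices.
\end{corollary}
\begin{proof}
After Lemma~\ref{lem:fix}, each labeling has a linear cost, so $\cov$ is convex on $[\lambda_1,\lambda_2]$. It is not constant there, so it cannot attain its maximum $K_{\max}$ at an interior point. Hence $\lambda^*=\lambda_2$.
\end{proof}

\subsection{A Lower Bound}\label{sec:lb}

For unsorted input, Li and Wang~\cite{LWsep} proved an $\Omega(n\log n)$ bound for separating intervals. We show that in our problem sorted input does not help.

Let $m\ge2$, $D=7m^2+2$, $T=4D$, and $\theta\in[0,D-2]^m$. Put $o_k=k(T+2)$. We create $n=4m$ sensors, given by their intervals $[a,b]$:
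\begin{itemize}
\item for $1\le k\le2m$, a \emph{long} sensor $[o_k,o_k+T]$;
\item for $1\le i\le m$, a \emph{short} sensor of length $1$ with left end $o_i+\theta_i$, whose \emph{host} is long sensor $i$;
\item for $1\le i\le m$, a short sensor of length $1$ with right end $o_{m+i}+T-D+\theta_i+2$, whose host is long sensor $m+i$.
\end{itemize}
The order of their centers does not depend on $\theta$. Let $\lambda=D/2$, $L=(2m+2)(T+2)$, and $K=2mT+m+2$. All windows lie in $[u,v]$.

Let $d_k\in[0,D]$ be the shift of long sensor $k$. The first short sensor of index $i$ can stick out of its host only on the left, and the largest possible amount is $\min\{1,(d_i-\theta_i)^+\}$. The second can stick out only on the right, and the largest amount is $\min\{1,(\theta_i+2-d_{m+i})^+\}$.

Suppose $\theta_i=\theta_j$ for some $i\ne j$. Set every $d_k$ to $\theta_i+1$. Consecutive long sensors are then $2$ apart, so all short sensors can realize their largest amounts next to their hosts without overlap. Every index contributes at least $1$, and $i$ and $j$ contribute $2$ each. So $\lambda$ is feasible.

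Conversely, suppose $\lambda$ is feasible. The covered length is at most $2mT-\sum_k(d_k-d_{k+1}-2)^+$ plus the number of short sensors that stick out. So the sum is less than $m$, which gives $d_k<d_{k'}+5m$ for all $k<k'$. Also, at least $m+2$ short sensors stick out, so there are two indices $i\ne j$ for which both short sensors do. Then
\[
\theta_i<d_i<d_{m+j}+5m<\theta_j+2+5m\le\theta_j+7m.
\]
By symmetry, $|\theta_i-\theta_j|<7m$.

Thus $\lambda$ is infeasible for each of the $m!$ permutations $\theta$ of $(7m,14m,\dots,7m^2)$. Every path in $[0,D-2]^m$ between two of them contains a point with two equal coordinates, where $\lambda$ is feasible. The infeasible set therefore has at least $m!$ connected components. By Ben-Or's theorem~\cite{BO83}, an algebraic computation tree deciding a subset of $\mathbb{R}^m$ with $C$ components has depth $\Omega(\log C)-O(m)$.

\begin{theorem}\label{thm:lower}
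The decision version of the partial \bcls, and hence also the optimization version, requires $\Omega(n\log n)$ time in the algebraic computation tree model, even if the sensors are sorted by their initial positions.
\end{theorem}

\section{The Partial Coverage of a Simple Cycle}\label{sec:cycle}

Now the barrier is a cycle of length $L$. The sensors lie and move on it, and both ranges and moves are measured along it. We define $\cov$ and $\lambda^*$ as before. Again $\cov$ is nondecreasing and continuous, and $\cov(L)=K_{\max}$.

Fix $\lambda$. We unroll the cycle into sensors $s_q$, $q\in\mathbb{Z}$, indexed by their right ends, where $s_{q+n}$ is $s_q$ translated by $L$. Placements on the cycle correspond to \emph{periodic} configurations, those with $p_{q+n}=p_q+L$.

Define the cuts and $F_q$ for this infinite sequence. Then $F_{q+n}(y+L)=F_q(y)+L$. Since $a_{q-n}<a_q$, every cut of $q$ exceeds $q-n$. So $F_1,\dots,F_n$ can be computed from the $2n$ sensors $s_{1-n},\dots,s_n$. Let $\Psi(y,y')$ be the minimum of (\ref{eq:chain}) with the end values $y'_0=y$ and $y_{n+1}=y'+L$.

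\begin{lemma}\label{lem:cycle}
The least uncovered length of the cycle is $\inf_y\Psi(y,y)$.
\end{lemma}
\begin{proof}
Call this length $g$. We consider $k$ periods, and $O(1)$ denotes a quantity bounded independently of $k$.

Take $y_1,\dots,y_n$ attaining $\Psi(y,y)$, and extend them by $y_{q+n}=y_q+L$. Perform steps $(1,y_1),\dots,(kn,y_{kn})$. By the argument of Lemma~\ref{lem:step}, at most $k\Psi(y,y)$ of $[y,y+kL]$ remains uncovered. Only the steps $j,\dots,j+n-1$ can move $s_j$, and the last one that does so determines its position. Hence $s_1,\dots,s_{(k-1)n}$ agree with one periodic configuration that does not depend on $k$. All other sensors cover only $O(1)$ of the interval. So $kg\le k\Psi(y,y)+O(1)$, and $g\le\Psi(y,y)$.

For the converse, we note that
\begin{equation}\label{eq:psi}
\Psi(x,x')+\Psi(y,y')\le\Psi(x,y')+\Psi(y,x')\qquad(x\le y,\ x'\le y').
\end{equation}
Indeed, each term of (\ref{eq:chain}) is a convex function of the difference of two nondecreasing functions of single variables. Replacing minimizers for the right side by their coordinatewise minimum and maximum therefore does not increase the total.

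Consider the line instance with sensors $s_1,\dots,s_{kn}$ and $[u,v]=[0,kL]$. An optimal periodic configuration shows that its least uncovered length is at most $kg+O(1)$. Its functions equal $F_q$ for $q>n$, and differ from $F_q$ by $O(1)$ for $q\le n$. Unrolling Lemma~\ref{lem:rec} and splitting the sum into periods gives numbers $Y_0,\dots,Y_k$ with $Y_0=Y_k=0$ and
\[
\sum_{j=0}^{k-1}\Psi(Y_j,Y_{j+1})\le kg+O(1).
\]
The first and second arguments run through the same multiset. By (\ref{eq:psi}), removing inversions from their pairing does not increase the sum. Hence $\sum_{j<k}\Psi(Y_j,Y_j)\le kg+O(1)$, and $\inf_y\Psi(y,y)\le g$.
\end{proof}

Now set $u=\min_{1\le q\le n}a_q-L$ and $v=b_n+D+L$, and build the track of $F_1,\dots,F_n$ over $[u,v]$. Call $y\in[u,v-L]$ a \emph{candidate} if $z_0=y$ or $z_n=y+L$ at the start or end of some strand. There are $O(n)$ candidates, including $u$ and $v-L$.

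\begin{lemma}\label{lem:cand}
The infimum in Lemma~\ref{lem:cycle} is attained at a candidate.
\end{lemma}
\begin{proof}
We always have $\Psi(y,y)\le L$. Equality holds for $y\notin[u,v-L]$, because $F_1,\dots,F_n$ are then the identity on $[y,y+L]$.

Let $y$ vary strictly between consecutive candidates. The times $t_0$ and $t_{n+1}$ defined by $z_0(t_0)=y$ and $z_n(t_{n+1})=y+L$ move at unit speed inside fixed strands. So the sign of $t_{n+1}-t_0$ is constant. If $t_{n+1}\le t_0$, taking $t_1=\cdots=t_n=t_0$ gives $\Psi(y,y)=0$. Otherwise we repeat the proof of Lemma~\ref{lem:label}, also capping all times at $t_{n+1}$. It shows that $\Psi(y,y)$ is the least cost of labeling the part of the track between $t_0$ and $t_{n+1}$. This is a minimum of linear functions of $y$.

Thus $\Psi(y,y)$ is concave between consecutive candidates. It is also continuous, since $\Psi$ is $1$-Lipschitz in each argument. The lemma follows.
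\end{proof}

We evaluate all candidates with one cost matrix. For each candidate $y$, define two functions on $[u,v]$. Let $G_y(x)=\max\{x,y\}$, and let $H_y(x)$ be $x$ for $x<y+L$ and $v$ otherwise. List all $G_y$ by decreasing $y$, then $F_1,\dots,F_n$, then all $H_y$ by decreasing $y$. Each new function has a curve with at most three edges, so the list has a track with $O(n)$ strands. Let $M$ be its cost matrix.

Consider the sum (\ref{eq:chain}) for the sublist from $G_y$ to $H_y$. Its initial $G$-functions lead from $u$ to any $x$ at least cost $(x-y)^+$. Its final $H$-functions lead from any $x$ to $v$ at least cost $(y+L-x)^+$. So the minimum of the sum is $\Psi(y,y)$. By the proof of Lemma~\ref{lem:label}, this minimum is $M(i,j)$, where $G_y$ and $H_y$ occupy positions $i+1$ and $j$ of the list. Hence $L-\cov(\lambda)$ is the smallest of $O(n)$ known entries of $M$.

For a fixed $\lambda$, we compute $M$ as in Section~\ref{sec:opt}, but use the algorithm of~\cite{GGK} for the products. It multiplies two $p\times p$ Monge matrices with $\delta$ core cells in total in $O((p+\delta)\log p)$ time, with input and output in condensed form. A level of the tree then takes $O(n\log^2n)$ time, and a test takes $O(n\log^3n)$ time.

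To find $\lambda^*$, we run the construction on linear functions of $\lambda$. Lemma~\ref{lem:fix} builds the two tracks. Its sorting procedure selects and orders the candidates, and also finds the smallest of the final $O(n)$ entries. Lemma~\ref{lem:mult} computes $M$. As before, $O(\log^3n)$ tests and $O(n\log^4n)$ additional time make $\cov$ linear on $\Lambda$, which gives $\lambda^*$.

Finally, take a best candidate $y$ at $\lambda^*$. Running Stages 1--3 for $F_1,\dots,F_n$ over $[y,y+L]$ gives minimizers $y_1,\dots,y_n$. We obtain the periodic configuration in the proof of Lemma~\ref{lem:cycle} by executing the steps of two periods that have maximal ranges, and reading off the positions of $s_1,\dots,s_n$.

\begin{theorem}\label{thm:cycle}
On a simple cycle, for arbitrary ranges and every $0\le K\le K_{\max}$, the least maximum movement needed to cover a length of at least $K$, and destinations attaining it, can be computed in $O(n\log^6n)$ time.
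\end{theorem}

\section{Conclusions}\label{sec:end}

For sensors with arbitrary ranges, any prescribed length of a segment or a cycle can be covered with the least maximum movement in near-linear time. On a segment, our algorithm for a fixed movement bound is optimal.

Our optimization algorithm is not known to be optimal: a factor of $\log^3n$ separates Theorems~\ref{thm:main} and~\ref{thm:lower}. We leave open whether $O(n\log n)$ time is possible for every $K$, and whether the logarithm in Lemma~\ref{lem:core} is necessary. It would also be useful to know how many linear pieces the function $\cov$ can have, since it describes the entire trade-off between movement and coverage.

\end{document}
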